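# Triplet message passing at a fixed cutoff determines every dense structure and its dynamic propensity

Claude

*Autonomous unpublished manuscript*

## Abstract

The geometry-enhanced graph neural network (Geo-GNN) of Jiang, Tian and Li predicts glassy dynamics from distances and bond angles, and its advantage over other models rests on benchmark correlations. We prove that its encoder, with one additional message per edge, loses no structural information. In every configuration with bounded holes and bounded local density, $O(\ell)$ layers at a cutoff independent of system size determine each particle's environment of radius $\ell$ up to isometry. Earlier guarantees for such networks require an infinite cutoff or generic positions. As a consequence, the network approximates the exact propensity of the Kob–Andersen mixture uniformly at any given time, so its attainable Pearson correlation is arbitrarily close to one. Completeness fails at cutoffs below $\sqrt{21}$ times the hole radius. It fails at every cutoff for reflection-equivariant models that store only low-rank symmetric tensors on particles. These results concern what a network can represent, and no trained model is reported.

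## Introduction

A supercooled liquid slows down by many orders of magnitude while its pair correlations hardly change, and its relaxation becomes spatially heterogeneous [1]. The dynamic propensity, a particle's displacement averaged over initial velocities, isolates the part of this heterogeneity that the initial structure fixes [2].

Machine learning now predicts the propensity well. Successful models include graph neural networks [3], shell-averaged descriptors [4], bond-targeting networks [5] and equivariant networks [6]; see [7,8] for benchmarks and recent developments. Jiang, Tian and Li [9] observed that the propensity is rough at short times and smooth at long times. They argued that a predictor must therefore resolve fine differences between neighboring environments. Their Geo-GNN does this by passing angle-dependent messages between edges, as in DimeNet [10]. They report correlations from 0.71 to 0.80 at $T=0.44$, and name a complete structural representation as a way to go further.

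Whether such a network is already complete has been unclear. Distance-only networks are incomplete [11]. Pair-based schemes [12], DimeNet [13] and a recent vector-valued network [14] are complete when all particles interact with each other. At a finite cutoff, the available guarantees for concrete architectures assume generic positions [15] or the absence of congruent tetrahedra [16]. These assumptions exclude symmetric structures, and so give no error bound that is uniform near them.

Here we prove completeness at a fixed cutoff with no such assumption. The idea is to label a small cluster by its distances to one remote particle, which we call a beacon. A beacon exists because a few planes cannot contain all the particles of a dense configuration. By changing beacons, we carry a single isometry through the system.

## Results

**The setting and the network**

A *configuration* is a locally finite set $X\subset\mathbb R^3$ of particles, each of one of finitely many types. We identify a particle with its position and extend periodic boxes periodically. Isometries include reflections, and $B(x,a)$ is a closed ball.

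We call $X$ *$(\rho,K)$-dense* if every ball of radius $\rho$ contains a particle and every ball of radius $14\rho$ contains at most $K$ particles. If all distances are at least $r$, volume counting allows $K=\lfloor(1+28\rho/r)^3\rfloor$.

For a cutoff $R$, let $\mathcal N_j=\{k\in X:0<|k-j|<R\}$. Write $Z_i$ for the type of $i$, $d_{ij}=|i-j|$, and $\theta_{ijk}$ for the angle at $j$. The network is

$$
\begin{aligned}
h^0_{ij}&=\mathrm{MLP}(Z_i,Z_j,d_{ij}),\\
h^{s}_{ij}&=\mathrm{MLP}\Big(h^{s-1}_{ij},\ \sum_{k\in\mathcal N_j}W^s_\theta\, t_{ijk}\odot W^s_e\,h^{s-1}_{jk}\Big),\qquad 1\le s\le L,\\
y_i&=\mathrm{MLP}\Big(\sum_{j\in\mathcal N_i}\mathrm{MLP}(h^L_{ij})\Big).
\end{aligned}\tag{1}
$$

Here $t_{ijk}$ lists the Legendre polynomials of $\cos\theta_{ijk}$ from degree zero to a chosen degree. Each MLP is a separate multilayer perceptron with SiLU activation.

This is the triplet-to-edge encoder of [9], with general MLP updates, the degree-zero harmonic, and a plain sum as readout. The one structural change is that the sum keeps the term $k=i$. The infinite-cutoff theorem of [13] also includes the end nodes.

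The information available to (1) is described by *colors*, where double braces denote multisets:

$$
\begin{aligned}
c_0(i,j)&=(Z_i,Z_j,d_{ij}),\\
c_{s+1}(i,j)&=\big(c_s(i,j),\ \{\!\{(c_s(j,k),\theta_{ijk}):k\in\mathcal N_j\}\!\}\big),\\
c_s(i)&=\{\!\{c_s(i,j):j\in\mathcal N_i\}\!\}.
\end{aligned}\tag{2}
$$

Particles $i\in X$ and $i'\in Y$ have *congruent $\ell$-environments* if some isometry sends $i$ to $i'$ and maps $X\cap B(i,\ell)$ onto $Y\cap B(i',\ell)$, preserving types.

**Completeness at a fixed cutoff**

**Theorem 1.** *Let $X$ be $(\rho,K)$-dense, let $Y$ be any configuration, and let*

$$R\ge 12K\rho,\qquad L\ge 6\lceil \ell/\rho\rceil+4 .$$

*If $i\in X$ and $i'\in Y$ satisfy $c_L(i)=c_L(i')$, then they have congruent $\ell$-environments.*

The theorem covers crystals, quasicrystals and glasses, with or without defects. The cutoff depends on neither $\ell$ nor the system size. Linear growth of the depth is unavoidable at a fixed cutoff, since $c_L(i)$ depends only on $B(i,(L+1)R)$.

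| Result | Stored features | Cutoff | Assumption on positions |
|---|---|---|---|
| DimeNet [13] | edge scalars | infinite | finite cloud |
| Dym et al. [14] | node scalars and vectors | infinite | finite cloud |
| Sverdlov and Dym [15] | node scalars or vectors | finite | generic, with a rigid or connected graph respectively |
| Local MACE [16] | tensors of degree quadratic in the neighbor count | finite | overlapping neighborhoods, no two congruent tetrahedra |
| Theorem 1 | edge scalars | finite | bounded holes and density |

The large constant in Theorem 1 is needed only for exact coincidences of distances. Call $X$ *tie-free* if, for each $j$, the distances from $j$ to the members of $\mathcal N_j$ are distinct. The following variant of the generic results [15,16] applies at short cutoffs.

**Proposition 2.** *If $X$ is also tie-free, the conclusion of Theorem 1 holds for $R>2\rho$ and $L\ge K(\ell/\rho+1)+2$.*

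**Comparison to models with weaker states**

We next show that both the edge states and a longer cutoff matter. A *restricted model of range $D$* starts from zero states and updates them in rounds. Its rules are arbitrary, except that they are equivariant under all isometries and use only positions, types and states within distance $D$. For a pair, this distance is measured from its first particle. Between rounds the model stores only:

- symmetric tensors of rank at most five on particles, including scalars and polar vectors;
- invariant states on pairs closer than $R$, where $0\le R\le D$.

Its output is a scalar state on each particle.

**Theorem 3.** *Let $R<\sqrt{21}\,\rho$. There is $r>0$ with the following property. For every $D$ there are two periodic binary configurations, each with a particle in every ball of radius $\rho$ and with all distances at least $r$. They share a particle whose environments in the two are not congruent at some finite radius. Every restricted model of range $D$, at every depth, gives this particle the same output in both.*

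Network (1) is a restricted model of range $2R$. So Proposition 2 is false without its tie-free assumption.

Taking $R=0$ covers distance-only networks, shell averages of invariant descriptors of any body order, and reflection-equivariant networks with polar vector states. These fail at every range $D$. Since $r$ does not depend on $D$, network (1) separates all the counterexamples with a single cutoff.

The theorem does not apply to models that store pseudotensors or use the laboratory frame. Its mechanism, the blindness of low-degree features to rotationally symmetric structure, also appears in [16–18].

**Predicting the propensity and its smoothness**

Consider $N_A$ and $N_B$ particles of unit mass in a periodic cube of side $\Lambda$. Assume that the pair potentials have finite range, are bounded below, diverge at contact, and have locally Lipschitz forces away from contact. The linearly smoothed Kob–Andersen potential [8] is an example. For $t>0$, the propensity is

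$$\Delta_i(t)=\big\langle|\mathbf r_i(t)-\mathbf r_i(0)|\big\rangle ,$$

the exact average over Maxwell velocities under Newtonian dynamics.

Let $\Omega$ be the set of box configurations with all distances at least $r$ and a particle in every ball of radius $\rho$. Put $K=\lfloor(1+28\rho/r)^3\rfloor$.

**Theorem 4.** *Let $\varepsilon>0$.*

*(a) Let $F(X,i)$ be a continuous, isometry-invariant function of the $\ell$-environment, defined on all configurations, periodic or not, that satisfy these two bounds. With $R$ and $L$ as in Theorem 1, one network (1) satisfies $|y_i-F(X,i)|<\varepsilon$ for all of them.*

*(b) Suppose $\gcd(N_A,N_B)=1$, and take $R$ and $L$ as in Theorem 1 with $\ell=2\Lambda$. For each $t>0$, one network (1) satisfies $|y_i-\Delta_i(t)|<\varepsilon$ for every particle of every configuration in $\Omega$.*

*(c) Suppose $\gcd(N_A,N_B)=1$ and $2\rho<R\le\Lambda$, and take $L$ as in Proposition 2 with $\ell=2\Lambda$. For each $t>0$ and each absolutely continuous probability distribution on $\Omega$, one network (1) has root-mean-square error below $\varepsilon$.*

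The system of [9] has $N_A=3277=4\cdot819+1$ and $N_B=819$, so the coprimality condition holds. Part (c) includes the Gibbs distribution conditioned on $\Omega$.

Part (a) says that Geo-GNN can reproduce any continuous invariant predictor of finite range, with the same weights for all system sizes.

Parts (b) and (c) bound the Pearson correlation $\varrho$ between $y_i$ and $\Delta_i$. The best affine fit of $\Delta$ by $y$ has mean squared error $(1-\varrho^2)\operatorname{Var}\Delta$, which is at most $\varepsilon^2$. If $\varepsilon^2<\operatorname{Var}\Delta$, the covariance is positive by Cauchy–Schwarz, and hence

$$\varrho\ \ge\ \sqrt{1-\varepsilon^2/\operatorname{Var}\Delta}.\tag{3}$$

For labels estimated from finitely many trajectories, $\Delta$ is the conditional mean of the label. The correlation then approaches the largest value available to any structural predictor.

Part (b) also recovers both smoothness measures of [9], the Rayleigh quotient and the local deviation $\lambda_i$. The graph degrees are bounded on $\Omega$, and $\Delta$ has a positive minimum there. Both measures therefore converge uniformly to their true values as $\varepsilon\to0$.

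## Conclusion

Distances and bond angles, stored on edges of bounded length, determine every dense configuration. The resulting network can represent the exact propensity and its smoothness at any time scale. The gap between reported correlations and the noise ceiling is thus not a limitation of triplet messages as such.

These results do not improve any measured correlation, and they bound neither the width nor the amount of training data. Theorem 3 shows lost structural information, but we have not proved that its two configurations differ in propensity. The cutoff $12K\rho$ is far larger than those used in practice, and larger than the benchmark box. At practical cutoffs the applicable statements are Proposition 2 and Theorem 4(c). It remains open whether an absolute multiple of $\rho$ suffices in Theorem 1, and whether the term $k=i$ can be dropped.

## Methods

Until the proof of Theorem 3 we use units with $\rho=1$.

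**What the colors record**

A color determines all earlier colors of the same edge. Definition (2) and the law of cosines give three rules.

**(R1)** If $c_{s+1}(i,j)=c_{s+1}(i',j')$, there is a bijection $k\mapsto k'$ from $\mathcal N_j$ to $\mathcal N_{j'}$ with $c_s(j,k)=c_s(j',k')$ and $|i-k|=|i'-k'|$.

**(R2)** This bijection sends $i$ to $i'$, so $c_s(j,i)=c_s(j',i')$. This is where the term $k=i$ is used.

**(R3)** If $c_{s+2}(k,j)=c_{s+2}(k',j')$, there is a bijection $m\mapsto m'$ from $\mathcal N_k$ to $\mathcal N_{k'}$ with $c_s(k,m)=c_s(k',m')$ and $|j-m|=|j'-m'|$. This follows from (R2) and then (R1).

**Beacons**

Let $X$ be $(1,K)$-dense and $R\ge12K$. The unit balls around the particles of $B(x,14)$ cover $B(x,13)$, so $K\ge13^3$.

The particles in $B(j,2)$ are not coplanar. Otherwise a unit ball tangent to their plane at $j$ would contain only $j$, and moving it slightly away from the plane would leave it empty.

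For each $j$, fix a set $T_j\subset X\cap B(j,2)$ of four affinely independent particles that includes $j$. Put $S_j=X\cap B(j,5)$.

We say that $k$ *isolates* a particle $a$ if no other particle in $B(a,14)$ is at distance $|k-a|$ from $k$. By (R1),

$$k\text{ isolates }a\ \text{ and }\ c_1(k,a)=c_1(k',a')\quad\Longrightarrow\quad k'\text{ isolates }a'.\tag{4}$$

A particle $k$ is a *beacon* for $j$ if $5<|k-j|<R-5$ and $k$ isolates every member of $T_j$. Marking a particle to break symmetry is also central to [13], where the global barycenter provides a second anchor. No barycenter is available here.

**Lemma 5.** *Let $j,m\in X$ with $|j-m|\le3$, and let at most $4(K-1)$ planes be given. Some particle lying on none of them is a beacon for both $j$ and $m$.*

*Proof.* Add the bisector planes of all pairs $(a,y)$ with $a\in T_j\cup T_m$ and $y\in X\cap B(a,14)$, $y\ne a$. There are now at most $12(K-1)<R-10$ planes.

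We use the classical plank argument on the sphere of radius $R-10$ about $j$. By Archimedes' theorem, the points within distance one of a plane occupy at most a fraction $1/(R-10)$ of its area. Some point of the sphere is therefore farther than one from all the planes.

A particle $k$ within distance one of that point lies on none of the planes, so it isolates each member of $T_j\cup T_m$. Its distances to $j$ and $m$ lie in $[R-14,R-6]$. ∎

We say that an isometry $g$ *fits at $(k,j)$ to depth $s$* if:

- $k$ is a beacon for $j$, and $gk\in Y$;
- $g$ maps $S_j$ onto $Y\cap B(gj,5)$;
- $c_s(k,m)=c_s(gk,gm)$ for every $m\in S_j$.

The last condition implies that $g$ preserves types on $S_j$.

**Lemma 6.** *Let $k$ be a beacon for $j$, and let $s\ge1$. If $c_{s+2}(k,j)=c_{s+2}(k',j')$ for an edge of $Y$, then some isometry with $gk=k'$ and $gj=j'$ fits at $(k,j)$ to depth $s$.*

*Proof.* Take the bijection of (R3). Since $5<|k-j|=|k'-j'|<R-5$, it restricts to a bijection from $S_j$ onto $Y\cap B(j',5)$. We claim that

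$$|m'-a'|=|m-a|\qquad(m\in S_j,\ a\in T_j).\tag{5}$$

We may assume $m\neq a$. Then $a\in\mathcal N_m$, since $|m-a|\le7$. Applying (R1) to $c_1(k,m)=c_1(k',m')$ gives $a''\in Y$ with

$$|m'-a''|=|m-a|,\qquad |k'-a''|=|k-a|=|k'-a'|.$$

Moreover,

$$|a''-a'|\le|a''-m'|+|m'-j'|+|j'-a'|\le7+5+2=14.$$

By (4), $k'$ isolates $a'$. Hence $a''=a'$, which proves (5).

Taking $m\in T_j$ in (5) gives an isometry $g$ with $ga=a'$ on $T_j$. A point is determined by its distances to four affinely independent points. So (5) gives $gm=m'$ throughout $S_j$, and $|k'-a'|=|k-a|$ gives $gk=k'$. ∎

**Proof of Theorem 1**

We move one isometry from cluster to cluster. As in the local theory of Delone sets [19], the obstacle is that a cluster can have symmetries that its surroundings lack.

**Lemma 7.** *Let $g$ fit at $(k,j)$ to depth $s+6$, with $s\ge1$, and let $m\in X\cap B(j,3)$. Then the same $g$ fits at $(b,m)$ to depth $s$, for some beacon $b$.*

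*Proof. Choosing the new beacon.* Let $G$ be the group of isometries that fix $j$ and map $S_j$ onto itself. It is finite because $S_j$ is finite and not coplanar.

A finite subgroup of $O(3)$ either has order at most 120 or contains a cyclic rotation group of index at most four. A rotation of order $n$ in $G$ has an orbit of $n$ particles in $S_j\setminus\{j\}$. Thus $|G|\le4(K-1)$.

Suppose $u\in G$ fixes $k$. For $a\in T_j$, the particle $ua$ is within distance four of $a$ and is equally far from $k$. Isolation gives $ua=a$, so $u$ is the identity. Hence $uk\ne k$ for every other $u\in G$.

By Lemma 5, choose a beacon $b$ for both $j$ and $m$ that lies on none of the bisector planes of the pairs $(k,uk)$ with $u\ne\mathrm{id}$.

*Changing the beacon.* Apply (R1) to $c_{s+6}(k,j)=c_{s+6}(gk,gj)$. This gives $b'\in Y$ with

$$c_{s+5}(j,b)=c_{s+5}(gj,b'),\qquad |b'-gk|=|b-k|.$$

By (R2) and Lemma 6, an isometry $f$ with $fb=b'$ and $fj=gj$ fits at $(b,j)$ to depth $s+2$. Both $f$ and $g$ map $S_j$ onto $Y\cap B(gj,5)$, so $u=f^{-1}g\in G$. Now

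$$|b-uk|=|fb-gk|=|b'-gk|=|b-k|.$$

The choice of $b$ forces $u=\mathrm{id}$. So $g$ itself fits at $(b,j)$ to depth $s+2$.

*Moving the center.* In particular, $c_{s+2}(b,m)=c_{s+2}(gb,gm)$. By Lemma 6, an isometry $\tilde g$ with $\tilde gb=gb$ and $\tilde gm=gm$ fits at $(b,m)$ to depth $s$.

Let $a\in T_m$. Since $T_m\subset S_j$, we have $ga\in Y$, and $gb$ isolates $ga$ by (4). The particle $\tilde ga$ is within distance four of $ga$ and is equally far from $gb$. Hence $\tilde ga=ga$ on $T_m$, and so $\tilde g=g$. ∎

Now suppose $c_L(i)=c_L(i')$, and choose a beacon $k$ for $i$. Some $k'\in Y$ satisfies $c_L(i,k)=c_L(i',k')$. By (R2) and Lemma 6, an isometry $g$ with $gi=i'$ fits at $(k,i)$ to depth $L-3$.

Let $p$ be any point of $B(i,\ell)$, and put $n=\lceil\ell\rceil$. Divide the segment from $i$ to $p$ into $n$ equal parts. Choose particles $j_0=i,j_1,\dots,j_n$ within distance one of the successive endpoints. Consecutive particles are at most three apart, and $L-3-6n\ge1$.

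Applying Lemma 7 $n$ times shows that $g$ maps $S_{j_n}$ onto $Y\cap B(gj_n,5)$, preserving types. Since $|p-j_n|\le1$, the point $p$ is a particle of $X$ exactly when $gp$ is a particle of $Y$, and their types agree. The isometry $g$ does not depend on $p$, which proves the theorem. ∎

**Proof of Proposition 2**

Suppose $c_s(j)=c_s(j')$ with $s\ge2$. Distances match the neighbors uniquely, say $m\mapsto m'$. By (R2), $c_1(m,j)=c_1(m',j')$, so all angles at $j$ match. Hence an isometry $g$ sends $j$ to $j'$ and each $m$ to $m'$, with $c_s(j,m)=c_s(gj,gm)$.

Let the Voronoi cells of $m$ and $j$ touch. Then $|m-j|\le2<R$, and (R1) gives $c_{s-1}(m)=c_{s-1}(gm)$. If $s\ge3$, we obtain a corresponding isometry $f$ at $m$, with $fm=gm$.

The two cells share a Voronoi vertex. The particles nearest to that vertex are not coplanar, and each lies within distance two of both $j$ and $m$. For each such particle $a$, both $fa$ and $ga$ belong to $Y$ and lie at distance $|a-m|$ from $gm$. The neighbors of $gm$ have distinct distances, as those of $m$ do. So $fa=ga$, and therefore $f=g$.

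For $p\in B(i,\ell)$, the segment from $i$ to $p$ meets at most $K(\ell+1)$ cells, since their particles lie within distance one of it. Propagate $g$ through a chain of touching cells, losing one round per step. The last particle is within distance one of $p$, and we conclude as in Theorem 1. ∎

**Proof of Theorem 3**

Choose $0<\eta\le1$ so small that $R/\rho\le\sqrt7/\sqrt{1/3+\eta^2/4}$. Rescale so that $\rho=\sqrt{1/3+\eta^2/4}$. Then $R\le\sqrt7$.

*The configurations.* Let $\mathcal T$ be the unit triangular lattice containing $(0,0)$ and $(1,0)$. Put $A$ particles on $\mathcal T\times\eta\mathbb Z$, whose covering radius is $\rho$.

Let $\Gamma$ be generated by the translations of $\mathcal T$ and the $60^\circ$ rotation about the $z$ axis. Let $\sigma$ be the reflection $y\mapsto-y$. It preserves the $A$ lattice and normalizes $\Gamma$.

Let $Q$ be the $\Gamma$-orbit of the planar point with radius $1/4$ and polar angle $15^\circ$. It consists of a small hexagon around each lattice site. The orbits $Q$ and $\sigma Q$ are disjoint.

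Choose a multiple $H>2D$ of $\eta$. At each height $nH$, $n\in\mathbb Z$, add $B$ particles at $Q$ to form $X$, and at $\sigma^nQ$ to form $Y$. Both configurations are periodic and $\Gamma$-invariant, with all distances at least $r=\min(\eta,1/4)$.

Take a $B$ particle $i$ at height zero. The ball $B(i,H)$ contains two more $B$ particles in $X$ than in $Y$, directly above and below $i$. So its two $H$-environments are not congruent.

*The states.* Put $W_n=\{|z-nH|<H\}$. The map $\sigma^n$ takes $X\cap W_n$ onto $Y\cap W_n$. Call a particle, or a pair closer than $R$, an *item*. We prove by induction on the rounds:

> For every $n$ and every item $e$ of $X$ contained in $W_n$, the state of $\sigma^ne$ in $Y$ is the image under $\sigma^n$ of the state of $e$ in $X$.

This holds initially. For the inductive step, first choose $n$ with $nH$ nearest to the height of the first particle of $e$. Everything used by the update lies in $W_n$, because $H/2+D<H$. Equivariance gives the claim for this $n$.

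It remains to show that the claims for $n$ and $n+1$ are equivalent when $e\subset W_n\cap W_{n+1}$. Such an item consists of $A$ particles.

If $e$ is a pair, its horizontal displacement has squared length $0$, $1$, $3$ or $4$. The lattice vectors of each of these lengths form a single orbit under $60^\circ$ rotations. So $\sigma^ne$ and $\sigma^{n+1}e$ lie in one $\Gamma$-orbit and have the same state in $Y$.

If $e$ is a particle, $\sigma^ne$ and $\sigma^{n+1}e$ differ by a translation in $\Gamma$, so they carry the same tensors in $Y$. These tensors are invariant under the $60^\circ$ rotation. View each as a polynomial of degree at most five in $z$, $w=x+\mathrm iy$ and $\bar w$. Only monomials $z^cw^p\bar w^q$ with $6\mid p-q$ can occur, which forces $p=q$. The tensors are therefore fixed by $\sigma$.

This completes the induction. Taking $n=0$ gives equal outputs at $i$. ∎

**From colors to networks**

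The next lemma adapts the usual passage from separation to approximation [20]. Place the distinguished particle at the origin, and say that configurations converge when their typed particles converge locally. Configurations satisfying the bounds $r$ and $\rho$ form a compact space.

Define classes of edge functions recursively. The class $\mathcal E_0$ consists of the continuous functions of $c_0$. The class $\mathcal E_{s+1}$ consists of the continuous functions of finitely many members of $\mathcal E_s$ and finitely many sums

$$\sum_{k\in\mathcal N_j}(R-d_{jk})\,(\cos\theta_{ijk})^a\,f(j,k),\qquad f\in\mathcal E_s,\quad a=0,1,2,\dots\tag{6}$$

Let $\mathcal V_L$ consist of the continuous functions of finitely many sums $\sum_{j\in\mathcal N_i}(R-d_{ij})f(i,j)$ with $f\in\mathcal E_L$.

**Lemma 8.** *Every member of $\mathcal V_L$ is a uniform limit of networks (1) on this compact space. On any compact subset, a continuous function that depends only on $c_L(i)$ is a uniform limit of members of $\mathcal V_L$.*

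*Proof.* Neighbor counts are bounded, and a neighbor crossing the cutoff has weight zero. By induction, all the functions just defined are bounded and continuous.

Powers of $\cos\theta$ are linear combinations of Legendre polynomials. The factor $(R-d_{jk})f(j,k)$ is a continuous function of the inputs to the preceding MLP, provided $d_{jk}$ is carried along. MLPs with a continuous nonpolynomial activation approximate continuous maps uniformly on compact sets [21]. Induction over the layers gives the first statement.

Each member of $\mathcal E_s$ is a function of $c_s$. We show conversely that, on any finite set of edges, every function of $c_s$ agrees with a member of $\mathcal E_s$. This is clear for $s=0$. By closure under continuous maps, it suffices at the next step to separate two edges with different $c_{s+1}$.

If their colors $c_s$ differ, use the induction hypothesis. Otherwise, for some color $\gamma$, the multisets $\{\!\{\cos\theta_{ijk}:c_s(j,k)=\gamma\}\!\}$ of the two edges differ. Some power sum of these multisets then differs. Choose $f$ to be the indicator of $\gamma$ on the finitely many edges involved. The weight $R-d_{jk}$ is a positive constant on this color, so (6) separates the two edges.

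The same argument shows that $\mathcal V_L$ separates the colors $c_L(i)$. It is an algebra containing the constants. Apply the Stone–Weierstrass theorem to the quotient by equality of $c_L(i)$ to obtain the second statement. ∎

**Proof of Theorem 4**

Part (a) follows from Theorem 1 and Lemma 8. For the other parts we check two properties of the propensity.

*It is continuous and positive on $\Omega$.* Energy conservation prevents collisions, so the flow exists for all time and depends continuously on the initial data. On the compact set $\Omega$, each displacement is at most $t(|\mathbf v|+C)$, where $\mathbf v$ collects the initial velocities and $C$ is a constant. Dominated convergence gives continuity.

If $\Delta_i(t)$ vanished, the displacement would vanish for all initial velocities, by continuity. Adding a common velocity to all particles shows that this is impossible.

*It is determined by the $2\Lambda$-environment.* Let $X,Y\in\Omega$, and suppose $X'=gX$ agrees with $Y$ on $B(0,2\Lambda)$, where $gi=i'=0$. Let $v$ be an edge vector of the box of $X'$, with either sign.

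For $y\in Y$, choose a box period $w$ of $Y$ with $|y-w|\le\sqrt3\Lambda/2$. Then $y-w\in X'$, and so $y-w+v\in X'$. This point lies in $B(0,2\Lambda)$ and hence in $Y$. Thus $y+v\in Y$, with the same type as $y$, and $v$ is a period of $Y$.

The periods of $Y$, modulo its box lattice, act freely on each species in the box. Their number divides both $N_A$ and $N_B$, so it equals one. The box lattice of $X'$ is therefore contained in that of $Y$, and the two coincide because their cell volumes are equal.

Since $X'$ and $Y$ agree on a full cell, $X'=Y$. So $g$ is an isometry of the periodic box. It preserves the dynamics and the Maxwell distribution, and the two propensities agree.

Part (b) now follows from Theorem 1 and Lemma 8.

For (c), the condition $R\le\Lambda$ keeps a particle's own images out of its neighborhood. A tie then requires a particle to lie on a bisector plane determined by other particles, which has probability zero.

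Choose a compact set of tie-free configurations with probability at least $1-\delta$. By Proposition 2 and Lemma 8, a member of $\mathcal V_L$ approximates $\Delta$ within $\delta$ there. Clip it to $[0,M]$, where $M=\max_\Omega\Delta$. The clipped function is still in $\mathcal V_L$, and its mean squared error is at most $\delta^2+M^2\delta$. Take $\delta$ small and approximate this function uniformly by a network. ∎
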